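\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\def\w{\omega}
\def\bw{\bar{\omega}}
\DeclareMathOperator{\cl}{cl}

\title{Two cores under complex endowments: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When indivisible objects can be co-owned and agents can own several of them, the strong core need not exist. \citet{zhang2021} offers two substitutes, the rectified core and the refined exclusion core, and proves that both contain every outcome of his version of the ``you request my house -- I get your turn'' mechanism. We give a short, self-contained proof of this theorem. One induction on the steps of the mechanism yields a lemma that mentions neither preferences nor blocking. The two halves of the theorem are this lemma applied to two different sets of agents.
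\end{abstract}

\section{Introduction}

We consider the allocation of indivisible objects, without money, when each object belongs to an arbitrary group of agents. This model is due to \citet{bk2019}, and it contains the housing market of \citet{ss1974}. Its strong core can be empty, because an owner who is already satisfied can keep joining coalitions that move her spare objects from one agent to another. \citet{zhang2021} responds by limiting what unaffected agents may do in a blocking coalition. He obtains the \textbf{rectified core} when ownership is a right to trade, and the \textbf{refined exclusion core} when it is a right to evict. His main theorem says that all outcomes of a generalized ``you request my house -- I get your turn'' (YRMH-IGYT) mechanism lie in both cores. In particular, neither core is empty.

The difficulty is that the mechanism transfers ownership as it runs. Zhang's proof deals with these transfers once for each core. For the rectified core, it follows ownership along chains of agents and objects, by an induction on the length of the chain that has to consider the order in which the links are removed. For the refined exclusion core, it invokes the theorem of Balbuzanov and Kotowski on generalized top trading cycles and then proves two more lemmas, the second by an induction on the depth of indirect control.

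We prove the same theorem with one lemma and no outside result. There are two simplifications. The \textbf{first} is to keep removed agents on the books. Each object carries a list of agents, which grows by unions as ownership is transferred and from which no name is erased. The agents on a list together own the object, as well as everything that the removed agents on the list have received. This property passes directly through each update, so there are no chains to follow.

The \textbf{second} is to bound a coalition's indirect control in one stroke. We take the agents under the control of its unaffected members and add \emph{all} agents who are removed late. The same lemma that settles the rectified core shows that this set can evict nobody outside itself. This replaces both of Zhang's further lemmas and the appeal to Balbuzanov and Kotowski.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:cores} defines the two cores. Section~\ref{sec:mech} describes the mechanism and states the theorem and the lemma. Section~\ref{sec:lit} covers earlier work. The proofs are in the Appendix.

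\section{The complex endowments model}\label{sec:model}

An economy has a finite set $I$ of agents and a finite set $O$ of real objects. There is also a null object $o^*$, which any number of agents can receive. Agent $i$ ranks $O\cup\{o^*\}$ by a linear order $\succ_i$, whose weak version is $\succsim_i$. A \textbf{coalition} is a nonempty set of agents. Each $o\in O$ has a coalition $C_o$ of \textbf{owners}, and we put $C_{o^*}=\emptyset$. For any $X\subset I$, let
\[
\w(X)=\{o\in O: C_o\subset X\}
\qquad\text{and}\qquad
\bw(X)=\w(X)\cup\{o^*\}.
\]
The symbol $\subset$ permits equality. Both maps are monotone in $X$, and $\w(\emptyset)=\emptyset$.

An \textbf{allocation} is a map $\mu:I\to O\cup\{o^*\}$ that gives each real object to at most one agent. A set $X$ is \textbf{self-enforcing} in $\mu$ if $\mu(X)\subset\bw(X)$. A self-enforcing coalition is \textbf{minimal} if it properly contains no self-enforcing coalition.

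\section{The two cores}\label{sec:cores}

We say that an allocation $\sigma$ \textbf{improves} on $\mu$ for a coalition $C$ if $\sigma(i)\succsim_i\mu(i)$ for all $i\in C$, strictly for at least one of them. The unaffected members of $C$ form the set $C_{\sigma=\mu}=\{i\in C:\sigma(i)=\mu(i)\}$. A subset of $C_{\sigma=\mu}$ is self-enforcing in $\sigma$ exactly when it is self-enforcing in $\mu$, so for such sets we need not name the allocation. Both definitions below are those of \citet{zhang2021}.

\subsection{The rectified core}

\begin{definition}\label{def:rect}
A coalition $C$ \textbf{rectification blocks} $\mu$ via $\sigma$ if
\begin{enumerate}
\item $\sigma$ improves on $\mu$ for $C$;
\item $C$ is self-enforcing in $\sigma$;
\item whenever $D\subset C_{\sigma=\mu}$ is self-enforcing, $i\in C\setminus D$ and $\sigma(i)\in\w(D)$, we have $\sigma(i)\notin\mu(I\setminus C)$.
\end{enumerate}
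An allocation is in the \textbf{rectified core} if no coalition blocks it in this sense.
\end{definition}

\subsection{The refined exclusion core}

Fix $\mu$. Call $X\subset I$ \textbf{closed} if $\mu(k)\in\w(X)$ implies $k\in X$. Given $Y\subset I$, put $Y^0=Y$ and $Y^{n+1}=Y^n\cup\mu^{-1}(\w(Y^n))$. This sequence stabilizes at the smallest closed set containing $Y$, which we denote by $\cl(Y)$. The objects that $Y$ \textbf{controls}, directly or indirectly, are
\[
\Omega(Y)=\w(\cl(Y)).
\]
Note that $\Omega(\emptyset)=\emptyset$.

\begin{definition}\label{def:excl}
A coalition $C$ \textbf{refined exclusion blocks} $\mu$ via $\sigma$ if
\begin{enumerate}
\item $\sigma$ improves on $\mu$ for $C$;
\item every agent $j$ with $\mu(j)\succ_j\sigma(j)$ has $\mu(j)\in\Omega(C)$;
\item at least one of the following is true:\footnote{Zhang imposes condition 3 only when $C_{\sigma=\mu}\neq\emptyset$. This is the same definition, since (a) is automatic when $C_{\sigma=\mu}=\emptyset$. That case is exclusion blocking in the sense of \citet{bk2019}.}
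\begin{enumerate}
\item $C_{\sigma=\mu}$ is self-enforcing, and every agent $j$ with $\mu(j)\succ_j\sigma(j)$ has $\mu(j)\notin\Omega(C_{\sigma=\mu})$;
\item $C$ is minimal self-enforcing in $\sigma$.
\end{enumerate}
\end{enumerate}
An allocation is in the \textbf{refined exclusion core} if no coalition blocks it in this sense.
\end{definition}

\section{The ``you request my house -- I get your turn'' mechanism}\label{sec:mech}

We now restate Zhang's mechanism, which extends that of \citet{as1999}. At any moment, the \textbf{claimants} of a remaining object are the remaining agents who own it or have acquired a share in it. The null object is never removed and has no claimants.

\begin{center}
\textbf{YRMH-IGYT}
\end{center}
\begin{quote}
Choose a linear order $\rhd$ of the agents and queue them in that order. Initially nobody has a share.

\textbf{Step $t\ge1$.} Arcs whose two ends both remain are kept. A remaining object with no outgoing arc points to its $\rhd$-first remaining owner or, failing that, to its $\rhd$-first claimant. If it has no claimant, it points nowhere. The agent at the head of the queue points to her best remaining object $o$.
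\begin{itemize}
\item If $o$ points nowhere, she receives $o$ and is removed with it.
\item If a cycle forms, its agents are removed with the objects they point to. Every remaining claimant of an object in the cycle acquires a share in every remaining object that had a claimant in the cycle, unless she claims it already.
\item Otherwise, the agent to whom $o$ points moves to the head of the queue.
\end{itemize}
\end{quote}

Every agent is eventually removed.\footnote{While nobody is removed, the head of the queue moves along a path whose arcs stay in place. Within $|I|$ steps this path closes a cycle or reaches an object that points nowhere.} The allocation $\mu$ so obtained, for any choice of $\rhd$, is an \textbf{outcome} of YRMH-IGYT.

\begin{theorem}[{\citealp[Theorem 3]{zhang2021}}]\label{thm:main}
In every economy, each outcome of YRMH-IGYT lies in both the rectified core and the refined exclusion core.
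\end{theorem}

Fix a run with outcome $\mu$. Let $Z_t$ be the set of agents removed in step $t$, and let $P_t=Z_1\cup\dots\cup Z_t$, with $P_0=\emptyset$. Let $H_o(t)$ be the set of claimants of $o$ after step $t$, with $H_o(0)=C_o$. We use only the following three facts, which can be read off the rules.

\begin{enumerate}
\item[(F1)] If $o\succ_i\mu(i)$, then $o$ is real and is assigned to an agent removed in an earlier step than $i$.
\item[(F2)] A nonempty $Z_t$ is either a single agent $z$ with $H_{\mu(z)}(t-1)=\emptyset$, or a \textbf{cycle}: its members are arranged cyclically, and the successor of each $z$ lies in $H_{\mu(z)}(t-1)$.
\item[(F3)] Let $o$ remain after step $t$. If $H_o(t-1)$ is disjoint from $Z_t$, then $H_o(t)=H_o(t-1)$. Otherwise
\[
H_o(t)=\Big(H_o(t-1)\cup\bigcup_{z\in Z_t}H_{\mu(z)}(t-1)\Big)\setminus Z_t .
\]
\end{enumerate}
For a cycle, which may have just one agent, (F3) is the sharing rule. In the other case of (F2) the added set is empty, so (F3) only deletes the removed agent.

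Our lemma describes the only way in which a set of agents can lose one of its objects to an outsider: some of its members who own the object have already left, and they took nothing but their own endowments.

\begin{lemma}\label{lem:key}
Let $P=P_T$ for some step $T$, and let $X\subset I$ satisfy $\mu(X\cap P)\subset\bw(X)$. If $j\in P\setminus X$ and $\mu(j)\in\w(X)$, then $\mu(j)\in\w(D)$ for some coalition $D\subset X\cap P$ that is self-enforcing in $\mu$.
\end{lemma}

The coalition $D$ is found by running (F3) without deleting anyone. Example~\ref{ex:list} shows this at work.

\begin{example}\label{ex:list}
There are five agents and three objects. The preference table shows only the objects ranked above $o^*$.
\begin{center}
\begin{tabular}{cccc}
 & $a$ & $b$ & $c$\\ \hline
$C_o$: & $1,2$ & $2,3$ & $1$\\ \hline
$\mu$: & $1$ & $2$ & $4$\\
$\sigma$: & $1$ & $2$ & $5$
\end{tabular}
\qquad
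\begin{tabular}{ccccc}
$\succ_1$ & $\succ_2$ & $\succ_3$ & $\succ_4$ & $\succ_5$\\ \hline
$a$ & $b$ & $b$ & $c$ & $c$
\end{tabular}
\end{center}
Under $1\rhd2\rhd3\rhd4\rhd5$ the outcome is $\mu$. The list of $c$ starts as $\{1\}$. It becomes $\{1,2\}$ when $1$ takes $a$, and $\{1,2,3\}$ when $2$ takes $b$. Once $3$ has left with $o^*$, nobody on the list remains, and $4$ takes $c$. The final list $D=\{1,2,3\}$ owns $c$ and is self-enforcing. Because of $D$, the attempt of $\{1,2,3,5\}$ to block via $\sigma$ fails condition 3 in each definition.
\end{example}

Lemma~\ref{lem:key} asks nothing of the members of $X$ outside $P$, and this is why it serves both cores. For the rectified core, $X$ is the blocking coalition $C$. For the refined exclusion core, $X$ is $\cl(C_{\sigma=\mu})\cup(I\setminus P)$. Since the proof rests on (F1)--(F3) alone, the theorem also holds when objects point to arbitrary claimants and cycles are cleared one at a time in any order.

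\section{Related literature}\label{sec:lit}

The closest work is \citet{zhang2021}, to whom the two cores, the mechanism and the theorem are due. Lemma~\ref{lem:key} abstracts the two cases in his argument for the rectified core: one finds a self-enforcing group of removed owners, and the other walks around a cycle. We also keep his reduction of case 3(b) to rectification blocking. Looking at the earliest removed agent who gains, and walking around a cycle, are classical devices for Gale's top trading cycles \citep{ss1974,rp1977}. Updating lists by unions is reminiscent of the transitive closure algorithm of \citet{warshall1962}. Our contribution is the list invariant that proves the lemma, and the choice of $X$ that derives the exclusion half of the theorem from it.

\citet{bk2019} prove that generalized top trading cycles select from the exclusion core. \citet[Remark 2]{kct2026} extend this to all top trading cycle algorithms in which an object points to an owner as long as one remains. These results concern coalitions without unaffected members. Respecting owners is not enough for Theorem~\ref{thm:main}, which fails without the sharing rule \citep[Example 7]{zhang2021}.

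\citet{kct2026} also report two papers from 2026, one by Sun and coauthors on the effective core and a rectified core, and one by Zhang on consistency and a refined exclusion core. We know these two papers only through that account. Our definitions, and our comparison of proofs, refer to the April 2021 text of \citet{zhang2021}.

\appendix

\section{Proof of Lemma \ref{lem:key}}

We show by induction on $t=0,\dots,T$ that every $o\in\bw(X)$ remaining after step $t$ has a \textbf{list} $L_o\subset X$ with
\begin{equation}\label{eq:list}
L_o\setminus P_t=H_o(t)
\qquad\text{and}\qquad
\{o\}\cup\mu(L_o\cap P_t)\subset\bw(L_o).
\end{equation}
For $t=0$, take $L_o=C_o$. Now let $1\le t\le T$, and suppose we have the lists for $t-1$. Observe first that
\begin{equation}\label{eq:cycle}
\text{if $Z_t$ is a cycle and $\mu(z)\in\bw(X)$ for some $z\in Z_t$, then $Z_t\subset X$.}
\end{equation}
Indeed, the successor of $z$ lies in $H_{\mu(z)}(t-1)\subset L_{\mu(z)}\subset X$. She is thus in $X\cap P$, so her assignment is also in $\bw(X)$, and we continue around the cycle.

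Let $o\in\bw(X)$ remain after step $t$, and note that $L_o\cap Z_t=H_o(t-1)\cap Z_t$. If this set is empty, keep $L_o$. Otherwise $Z_t$ meets $X\cap P$, so $Z_t\subset X$, either because it is a single agent or by \eqref{eq:cycle}. Hence each $\mu(z)$ with $z\in Z_t$ lies in $\bw(X)$ and has a list. Give $o$ the new list
\[
L_o\cup\bigcup_{z\in Z_t}L_{\mu(z)}\ \subset X .
\]
The first half of \eqref{eq:list} follows from (F3). For the second half, each object in question lies in $\bw(L)$ for one of the merged lists $L$. For $o$, use $L_o$. For the assignment of an agent in $P_{t-1}$, use a merged list containing her. For the assignment of $z\in Z_t$, use $L_{\mu(z)}$. This completes the induction.

Finally, let $j$ be removed in step $t\le T$. Since $\mu(j)\in\w(X)$ and $j\notin X$, \eqref{eq:cycle} shows that $Z_t$ is not a cycle. So $H_{\mu(j)}(t-1)=\emptyset$ by (F2). Let $D$ be the list of $\mu(j)$ after step $t-1$. Then \eqref{eq:list} gives $D\subset X\cap P_{t-1}$ and $\{\mu(j)\}\cup\mu(D)\subset\bw(D)$. As $\mu(j)$ is real, it lies in $\w(D)$, and $D$ is nonempty. \qed

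\section{Proof of Theorem \ref{thm:main}}

\paragraph{No coalition rectification blocks $\mu$.}
Suppose $C$ does, via $\sigma$. Let $i$ be an earliest removed member of $C$ who gains from $\sigma$. By (F1), $\sigma(i)=\mu(j)\in O$ for some $j$ removed before $i$. Let $P$ be the set of agents removed no later than $j$. Then $C\cap P\subset C_{\sigma=\mu}$ by the choice of $i$. Since $\sigma$ gives $\mu(j)$ to $i$, we have $\sigma(j)\ne\mu(j)$, so $j\in P\setminus C$. By condition 2,
\[
\mu(C\cap P)=\sigma(C\cap P)\subset\bw(C)
\qquad\text{and}\qquad
\mu(j)=\sigma(i)\in\w(C).
\]
Lemma~\ref{lem:key} with $X=C$ gives a self-enforcing $D\subset C_{\sigma=\mu}$ with $\sigma(i)\in\w(D)$. But $i\in C\setminus D$ and $\sigma(i)=\mu(j)\in\mu(I\setminus C)$, contrary to condition 3.

\paragraph{No coalition refined exclusion blocks $\mu$.}
Suppose $C$ does, via $\sigma$. In case 3(b), $C$ is self-enforcing in $\sigma$ and its proper subset $C_{\sigma=\mu}$ contains no self-enforcing coalition. Then $C$ rectification blocks $\mu$, which we have just ruled out. So 3(a) holds.

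Let $i$ be an earliest removed agent, among all of $I$, who gains from $\sigma$. By (F1), $\sigma(i)=\mu(j)\in O$ for some $j$ removed before $i$. Agent $j$ loses her object and does not gain, so $\mu(j)\succ_j\sigma(j)$. Let $P$ be the set of agents removed no later than $j$, and put
\[
K=\cl(C_{\sigma=\mu}),\qquad X=K\cup(I\setminus P).
\]
The set $K$ is self-enforcing in $\mu$, because $C_{\sigma=\mu}$ is, and every agent added in forming the closure holds an object of $\w(K)$. As $X\cap P\subset K\subset X$, Lemma~\ref{lem:key} applies to $X$.

It follows that $X$ is closed. For if $k\notin X$ and $\mu(k)\in\w(X)$, then $k\in P\setminus X$, and the lemma gives $\mu(k)\in\w(X\cap P)\subset\w(K)$. Since $K$ is closed, $k\in K\subset X$, which is absurd.

Nobody in $P$ gains, so $C\subset X$, and hence $\cl(C)\subset X$. Condition 2 now gives $\mu(j)\in\Omega(C)\subset\w(X)$, so $j\in X\cap P\subset K$. Since $K$ is self-enforcing and $\mu(j)$ is real, $\mu(j)\in\w(K)=\Omega(C_{\sigma=\mu})$, contrary to 3(a). \qed

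\begin{thebibliography}{9}

\bibitem[Abdulkadiro\u{g}lu and S\"onmez(1999)]{as1999}
Abdulkadiro\u{g}lu, A. and T. S\"onmez (1999): ``House allocation with existing tenants,'' \emph{Journal of Economic Theory}, 88, 233--260.

\bibitem[Balbuzanov and Kotowski(2019)]{bk2019}
Balbuzanov, I. and M. H. Kotowski (2019): ``Endowments, exclusion, and exchange,'' \emph{Econometrica}, 87, 1663--1692.

\bibitem[Klaus et~al.(2026)]{kct2026}
Klaus, B., Y. Chen, and A. Tri\^eu (2026): ``Serial top trading cycles and the exclusion core in mixed-ownership object allocation problems,'' arXiv:2610.04015.

\bibitem[Roth and Postlewaite(1977)]{rp1977}
Roth, A. E. and A. Postlewaite (1977): ``Weak versus strong domination in a market with indivisible goods,'' \emph{Journal of Mathematical Economics}, 4, 131--137.

\bibitem[Shapley and Scarf(1974)]{ss1974}
Shapley, L. and H. Scarf (1974): ``On cores and indivisibility,'' \emph{Journal of Mathematical Economics}, 1, 23--37.

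\bibitem[Warshall(1962)]{warshall1962}
Warshall, S. (1962): ``A theorem on Boolean matrices,'' \emph{Journal of the ACM}, 9, 11--12.

\bibitem[Zhang(2021)]{zhang2021}
Zhang, J. (2021): ``Cores in discrete exchange economies with complex endowments,'' arXiv:2005.09351, first posted May 2020, text dated April 28, 2021.

\end{thebibliography}

\end{document}
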